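\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathcal{Z}}

\title{On the symmetry and uniqueness of the planar domain minimizing\\ the second Dirichlet eigenvalue under a perimeter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the planar domain which minimizes the second Dirichlet eigenvalue of the Laplacian among domains of given perimeter has two perpendicular axes of symmetry and is unique up to rigid motions. The nodal line of its second eigenfunction is a segment of one of the axes. The proof combines a moving polarization of the eigenfunction with a comparison between the eigenfunction and its odd reflections.
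\end{abstract}

\section{Introduction}
Consider the shape optimization problem
\begin{equation}\label{P}
\tag{$\mathcal{P}$}
P(\Omega)^2\,\lambda_2(\Omega)\to\min
\end{equation}
in the class of bounded open Lipschitz sets $\Omega\subset\mathbb{R}^2$. Here $P(\Omega)$ is the perimeter and $\lambda_k(\Omega)$ is the $k$-th eigenvalue of the Dirichlet Laplacian. By scaling, \eqref{P} amounts to minimizing $\lambda_2$ at fixed perimeter. Bucur, Buttazzo and Henrot \cite[Section 2]{BBH} proved that \eqref{P} has a solution, and that every solution $\Omega$ has the following properties:
\begin{itemize}
\item[$(B_1)$] $\Omega$ is convex and $\partial\Omega$ is of class $C^\infty$.
\item[$(B_2)$] $\lambda_2(\Omega)$ is simple.
\item[$(B_3)$] The $L^2$-normalized second eigenfunction $u$ satisfies $|\nabla u|^2=\frac{2\lambda_2(\Omega)}{P(\Omega)}\,\kappa$ on $\partial\Omega$, where $\kappa$ is the curvature.
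\end{itemize}
They also showed that $\kappa$ vanishes at exactly two points, namely at the ends of the \textit{nodal set}
$$
\Z:=\overline{\{X\in\Omega:~u(X)=0\}}.
$$
In particular, $\Omega$ is not a disk. No explicit description of it is known.

Numerical computations \cite{BBH,AF,BO} produce an oval with two perpendicular axes of symmetry. To the best of our knowledge, it has remained open since \cite{BBH} whether the minimizer has these symmetries and whether it is unique. We answer both questions.

\begin{thm}\label{thm:1}
Let $\Omega$ be a solution of \eqref{P} and let $u$ be its second eigenfunction. Then $\Omega$ has two perpendicular axes of symmetry. The function $u$ is even with respect to one of them and odd with respect to the other, and $\Z$ is the chord of $\Omega$ lying on the latter. Moreover, $\Omega$ is unique up to rigid motions and dilations.
\end{thm}

For $\lambda_1$, statements of this kind follow from symmetrization. This tool is not available for $\lambda_2$, since two nodal domains symmetrized separately need not remain disjoint. The work on the perimeter constraint after \cite{BBH} has dealt mainly with existence, regularity and computation, for all eigenvalues and in all dimensions, see \cite{DV,BO,AF}. A similar symmetry question arises for the convex set of given area which minimizes $\lambda_2$, see \cite{HO}.

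Our starting point is the \textit{moving polarization} of Bobkov and Kolonitskii \cite{BK}. They polarize the positive and negative parts of a least energy nodal solution in opposite directions, and move the hyperplane until the nodal set of the polarized function reaches the boundary. Up to that moment the polarized function is again a minimizer. In this way they proved the Payne property for the $p$-Laplacian in Steiner symmetric domains; circularly symmetric domains are treated in \cite{B}. In both papers the symmetry of the domain is the hypothesis which allows the process to start. For us it is the conclusion. We find a starting position from the second variation of \eqref{P}, and we show that, unless $\Z$ is straight, each way in which the process can stop is contradictory.

We also rely on several classical ideas. Reflecting the better half of a minimizer goes back to Steiner and was developed in \cite{Lopes,Maris}. The analysis of touching boundaries is that of Alexandrov \cite{Alex} and Serrin \cite{Serrin}, and Lemma \ref{lem:rotation} is an angular form of the sliding method \cite{BN}.

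\medskip
Section \ref{sec:aux} collects facts on regularity, polarization and the second variation, and provides the first axis of symmetry. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:1}, whose main part is the straightness of $\Z$. It has three steps. First we study the sign of the sum of $u$ and its reflection. Then we find a point around which $u$ is monotone in the angular variable. Finally, we move the line of polarization away from that point. Section \ref{sec:disc} comments on the scope of the method.

\section{Auxiliary facts}\label{sec:aux}

Let $\Omega$ be a solution of \eqref{P}. We scale it so that $\lambda_2(\Omega)=1$ and normalize $u$ by $\int_\Omega u^2=P(\Omega)/2$. Then
\begin{equation}\label{eq:EL}
-\Delta u=u \ \text{ in }\Omega,\qquad u=0\ \text{ and }\ |\nabla u|^2=\kappa\ \text{ on }\partial\Omega.
\end{equation}
We extend $u$ by zero to a Lipschitz function on $\mathbb{R}^2$; derivatives on $\partial\Omega$ are taken from the inside. Put
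$$
u^\pm:=\max\{\pm u,0\},\qquad \Omega^\pm:=\{\pm u>0\},\qquad I[v]:=\int_{\mathbb{R}^2}(|\nabla v|^2-v^2).
$$
By the min-max principle, $\lambda_2(G)\leqslant1$ whenever $H^1_0(G)$ contains nonzero $v_1,v_2$ with $v_1v_2=0$ and $I[v_i]\leqslant0$.

\begin{lemma}\label{lem:analytic}
The curve $\partial\Omega$ is real analytic, and $u|_\Omega$ continues analytically to a neighbourhood of $\overline\Omega$.
\end{lemma}
\begin{proof}
Let $\Phi$ map the unit disk conformally onto $\Omega$. By $(B_1)$, the functions $U:=u\circ\Phi$ and $V:=\log|\Phi'|$ are smooth in the closed disk. Since $\kappa\circ\Phi=e^{-V}(1+V_r)$, \eqref{eq:EL} becomes
$$
\Delta U+e^{2V}U=0,\quad \Delta V=0\quad (r<1),\qquad\quad U=0,\quad 1+V_r=e^{-V}U_r^2\quad(r=1).
$$
The linearized boundary operator is triangular, with the Dirichlet and Neumann conditions on the diagonal, so it satisfies the complementing condition. Smooth solutions of an analytic elliptic system with analytic complementing boundary conditions are analytic up to the boundary, see \cite[Chapter 6]{Morrey} and \cite{KNS}. The lemma follows.
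\end{proof}

We will often use that the leading Taylor term of a nontrivial solution of $-\Delta v=v$ at a zero is a homogeneous harmonic polynomial. By the theorem of Melas \cite{Melas} on smooth convex domains, $\Z$ meets $\partial\Omega$ at exactly two points. Since $u$ has two nodal domains, $\Z$ is a simple analytic arc. At its ends $u|_\Omega$ vanishes exactly to second order, and $\nabla u\neq0$ at all other points of $\Z\cup\partial\Omega$. Thus $\kappa$ is analytic and nonconstant, and $\partial\Omega$ contains no segments and no circular arcs.

Next we record the polarization argument of \cite{BK} in the form we need. Let $\sigma_a(x,y):=(2a-x,y)$.

\begin{lemma}\label{lem:polar}
Assume that $\Omega^+\cap\{x>a\}\neq\emptyset$ and
$$
\sigma_a(\Omega^-\cap\{x>a\})\subset\Omega,\qquad \sigma_a(\Omega^+\cap\{x<a\})\subset\Omega.
$$
Then $u\geqslant u\circ\sigma_a$ in $\{x>a\}$.
\end{lemma}
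\begin{proof}
Let $v$ be the polarization of $u$, equal to $\max\{u,u\circ\sigma_a\}$ for $x\geqslant a$ and to $\min\{u,u\circ\sigma_a\}$ for $x\leqslant a$. By the two inclusions, $v$ vanishes outside $\Omega$. The functions $v^\pm$ have the same $L^2$-norms and Dirichlet integrals as $u^\pm$, see \cite[Section 2]{BWW}. Choose $\alpha,\beta>0$ so that $\alpha v^+-\beta v^-$ is orthogonal to the first eigenfunction. Its Rayleigh quotient is $1$, so it equals $cu$ by $(B_2)$. Since $v\geqslant u>0$ somewhere, $c>0$. Comparing the norms, we get $v=u$.
\end{proof}

Let $H$ be an open half-plane whose boundary meets $\Omega$. Denote by $\Omega_H$ the union of $\Omega\cap\overline H$ and its reflection in $\partial H$.

\begin{lemma}\label{lem:fold}
If $\partial\Omega\cap H$ has length at most $P(\Omega)/2$ and $\lambda_2(\Omega_H)\leqslant1$, then $\Omega$ is symmetric with respect to $\partial H$. In particular, if $\Z$ is a segment, then it lies on an axis of symmetry of $\Omega$, and $u$ is odd with respect to this axis.
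\end{lemma}
\begin{proof}
The set $\Omega_H$ solves \eqref{P}. So $\partial\Omega_H$ and $\partial\Omega$ are closed analytic curves with a common arc, and they coincide. If $\Z$ is a segment, take for $H$ the side of $\Z$ with the shorter boundary arc. The function $u|_H$ and its reflection give $\lambda_2(\Omega_H)\leqslant1$. The oddness follows from $(B_2)$ and the fact that $u$ changes sign across $\Z$.
\end{proof}

\begin{cor}\label{cor:axis}
The domain $\Omega$ has an axis of symmetry with respect to which $u$ is even.
\end{cor}
\begin{proof}
Consider half-planes $H$ which contain exactly half of the length of $\partial\Omega$, and put $A^\pm(H):=\int_H(|\nabla u^\pm|^2-(u^\pm)^2)$. Since $I[u^\pm]=0$, both numbers change sign when $H$ is replaced by the opposite half-plane. By continuity, $A^+(H)=A^-(H)$ for some $H$.

We claim that $\partial H$ is an axis of symmetry for every such $H$. If neither side of $\partial H$ meets both nodal domains, then $\Z\subset\partial H$ and Lemma \ref{lem:fold} applies. Otherwise we can choose the side $H$ so that it meets both nodal domains and $A^+(H)=A^-(H)\leqslant0$; note that the first property is automatic if the common value is negative. The even reflections of $u^\pm|_H$ give $\lambda_2(\Omega_H)\leqslant1$, and Lemma \ref{lem:fold} applies again.

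By $(B_2)$, $u$ is even or odd with respect to $\partial H$. If it is odd, then $\Z\subset\partial H$, and $A^+=A^-$ also holds for the bisecting line perpendicular to $\partial H$. That line is therefore an axis of symmetry. It does not contain $\Z$, so $u$ is even with respect to it.
\end{proof}

From now on this axis is $\{y=0\}$. The reflection in it maps $\Z$ onto itself. It does not fix $\Z$ pointwise, since $\nabla u\neq0$ on $\Z\cap\Omega$. Hence it exchanges the ends of $\Z$, and $\Z$ crosses the axis at a single point $O$, at a right angle. Let $T$ be the upper end of $\Z$. Let $\Gamma^\pm$ be the open arc of $\partial\Omega\setminus\Z$ which borders $\Omega^\pm$. We choose the sign of $u$ so that $\Gamma^+$ is the right arc; then $u_x(O)>0$. The abscissa of a point $X$ is denoted by $x_X$.

Put $D:=\Omega\cap\{y>0\}$ and $\Gamma:=\partial\Omega\cap\{y\geqslant0\}$. The first two eigenfunctions of $\Omega$ are even in $y$, so $(B_2)$ yields
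\begin{equation}\label{eq:half}
\lambda_1(D)\geqslant\lambda_3(\Omega)>1.
\end{equation}
Let $\nu$ be the outward unit normal and $g:=-\partial_\nu u$, so that $\pm g>0$ on $\Gamma^\pm$. By a \textit{variation} we mean a pair $(\varphi,\eta)$ of Lipschitz functions on $\overline D$ and $\Gamma$, respectively, which vanish for $y=0$ and satisfy $\varphi=g\eta$ on $\Gamma$. The rotation about a point $(a,0)$ produces the variation
$$
\zeta_a:=yu_x-(x-a)u_y,\qquad \eta_a:=(x-a)\nu_y-y\nu_x.
$$
In polar coordinates $(r,\theta)$ about $(a,0)$ we have $\zeta_a=-u_\theta$, and $\eta_a$ is the derivative of $r^2/2$ along $\Gamma$ in the clockwise direction. Since $\Omega$ is not a disk, $\zeta_a$ does not vanish identically on any open subset of $D$.

\begin{lemma}\label{lem:second}
Every variation satisfies
$$
Q(\varphi,\eta):=2\int_D(|\nabla\varphi|^2-\varphi^2)+\int_\Gamma(\eta'^2+\kappa^2\eta^2)\geqslant0,
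$$
where the prime is the arc length derivative. If $Q(\varphi,\eta)=0$, then $-\Delta\varphi=\varphi$ in $D$. Each $(\zeta_a,\eta_a)$ is $Q$-orthogonal to all variations.
\end{lemma}
\begin{proof}
Let $\eta$ be smooth on $\partial\Omega$ and odd in $y$, and move $\partial\Omega$ by $t\eta\nu$. The first derivatives of $P$ and $\lambda_2$ at $t=0$ vanish by oddness. The classical formulas for the second derivatives (see \cite[Section 5.9]{HP}) read
$$
\ddot P=\int_{\partial\Omega}\eta'^2,\qquad
\ddot\lambda_2\int_\Omega u^2=2\int_\Omega(|\nabla\dot u|^2-\dot u^2)+\int_{\partial\Omega}\kappa g^2\eta^2,
$$
where $\dot u$ is the odd solution of $-\Delta\dot u=\dot u$ with boundary values $g\eta$. Minimality gives $\ddot P+\frac12P\ddot\lambda_2\geqslant0$, which is $Q(\dot u,\eta)\geqslant0$. By \eqref{eq:half}, $\dot u$ minimizes the first term of $Q$ among functions with the same trace on $\partial D$. Approximating $\eta$ in $H^1$, we get $Q\geqslant0$ for all variations. A null vector of $Q$ is a minimizer, so it solves the equation.

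Finally, differentiating \eqref{eq:EL} along the rotation, we obtain $-\Delta\zeta_a=\zeta_a$ in $D$ and $-\eta_a''+\kappa^2\eta_a+2g\,\partial_\nu\zeta_a=0$ on $\Gamma$. Integration by parts gives the orthogonality.
\end{proof}

The last fact of this section is a comparison with the disk. Let $2L$ and $2b$ be the widths of $\Omega$ in the $x$- and $y$-directions, and put $R_a:=[a-L,a+L]\times[-b,b]$. Note that $\Omega\cap\sigma_a(\Omega)\subset R_a$.

\begin{lemma}\label{lem:box}
There are no nonzero Lipschitz functions $v_1,v_2$, supported in $R_a$ and even in both $x-a$ and $y$, such that $v_1v_2=0$ and $I[v_1],I[v_2]\leqslant0$.
\end{lemma}
\begin{proof}
Otherwise the second Dirichlet eigenvalue of $R_a$ in the doubly even class is at most $1$. By the Cauchy--Schwarz inequality,
$$
1\geqslant\frac{\pi^2}{4}\min\Bigl\{\frac9{L^2}+\frac1{b^2},\ \frac1{L^2}+\frac9{b^2}\Bigr\}\geqslant\frac{4\pi^2}{L^2+b^2}.
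$$
The convex set $\overline\Omega$ contains a kite with perpendicular diagonals $2L$ and $2b$, so $P(\Omega)\geqslant4\sqrt{L^2+b^2}\geqslant8\pi$. However, the disk with $\lambda_2=1$ has radius $j_{1,1}=3.83\ldots<4$. This contradicts the minimality of $\Omega$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In view of Lemma \ref{lem:fold} and Corollary \ref{cor:axis}, the symmetry statements will follow once $\Z$ is shown to be straight. We argue by contradiction and assume that
\begin{equation}\label{eq:contr}
\Z\ \text{ is not a segment}.
\end{equation}
Then, if $\tau$ is the reflection in a line meeting $\Omega$, the function $u+u\circ\tau$ does not vanish identically on any open subset of $\Omega\cap\tau(\Omega)$. Indeed, by analyticity $u$ would otherwise vanish on a chord.

\medskip
In the first step we study the sign of such sums. Let $C\in\Omega$ be a point of the axis, and let $(r,\theta)$, $0\leqslant\theta\leqslant\pi$, be polar coordinates about $C$ in $\{y\geqslant0\}$. For $0\leqslant\mu\leqslant\pi/2$ we denote by $\ell_\mu$ the closed ray $\{\theta=\mu\}$, by $S_\mu$ the closed sector between $\ell_0$ and $\ell_\mu$, and by $\tau_\mu$ the reflection in the line containing $\ell_\mu$. Put
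$$
w_\mu:=u+u\circ\tau_\mu.
$$
The connected components of $S_\mu\cap\{w_\mu>0\}$ and of $S_\mu\cap\{w_\mu<0\}$ will be called \textit{positive} and \textit{negative components}. We say that $(C,\mu)$, $\mu>0$, is \textit{admissible} if the following conditions hold:
\begin{itemize}
\item[$(M_1)$] Let $r(X)=r(Y)>0$ and $\theta(X)<\theta(Y)$. Assume that either
$$
X\in\overline{\Omega^-}\ \text{ and }\ \theta(X)+\theta(Y)\geqslant2\mu,\qquad\text{or}\qquad
Y\in\overline{\Omega^+}\ \text{ and }\ \theta(X)+\theta(Y)\leqslant2\mu.
$$
Then $u(X)\geqslant u(Y)$, and equality is possible only if $Y=\tau_\mu X$ and $T\in\{X,Y\}$.
\item[$(M_2)$] The line $CT$ makes an angle less than $\pi/4$ with the normal to $\partial\Omega$ at $T$.
\item[$(M_3)$] Either $\mu=\pi/2$, or $u_\theta\leqslant0$ in $D$.
\end{itemize}
Condition $(M_1)$ implies, for $X\in S_\mu$,
\begin{equation}\label{eq:signs}
w_\mu(X)>0\ \Longrightarrow\ X\in\Omega^+,\qquad w_\mu(X)<0\ \Longrightarrow\ \tau_\mu X\in\Omega^-.
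\end{equation}
If $\mu=\pi/2$, then passing from $(\Omega,u)$ to $(\tau_\mu(\Omega),-u\circ\tau_\mu)$ preserves admissibility and changes the sign of $w_\mu$. Hence, \textit{for $\mu=\pi/2$, the next two lemmas also hold with the signs of $w_\mu$ exchanged}.

\begin{lemma}\label{lem:rotation}
If $(C,\mu)$ is admissible, then every negative component meets $\ell_0$.
\end{lemma}
\begin{proof}
Let $W$ be a negative component disjoint from $\ell_0$. We turn the line of reflection and set
$$
t_*:=\inf\{t\in[0,\mu]:~w_t<0\text{ at some point of }W\cap S_t\}.
$$
Clearly $t_*<\mu$. Write $w_*:=w_{t_*}$ and $\tau_*:=\tau_{t_*}$. By continuity in $t$,
\begin{equation}\label{eq:min}
w_*\geqslant0\quad\text{in }W\cap\{\theta<t_*\}.
\end{equation}
Take $t_n\to t_*$ and $X_n\in W\cap S_{t_n}$ with $w_{t_n}(X_n)<0$. We may assume that $Y_n:=\tau_{t_n}X_n\in\Omega^-$, for otherwise $X_n\in\Omega^-$ and we replace $t_n$ by $\theta(X_n)$. Along a subsequence, $X_n\to X\in\overline W$ and $Y_n\to Y=\tau_*X\in\overline{\Omega^-}$, with $w_*(X)\leqslant0$.

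\smallskip
\textit{Case 1: $X=C$.} If $u(C)<0$, then $C\in W$, which is excluded. So $C=O$, and
$$
w_{t_n}(X_n)=r(X_n)\bigl(2u_x(O)\cos t_n\cos(t_n-\theta(X_n))+o(1)\bigr).
$$
This is positive for large $n$ because $t_*<\pi/2$, a contradiction.

\smallskip
\textit{Case 2: $X\neq C$, and $X,Y$ are not both equal to $T$.} Applying $(M_1)$ to $Y$ and $\tau_\mu X$, we get $u(\tau_\mu X)<u(Y)$. Hence $w_\mu(X)<0$, so $X\in W$ and $0<\theta(X)<\mu$. By \eqref{eq:min}, and by the evenness of $w_*$ if $X=Y$, we obtain
\begin{equation}\label{eq:touch}
w_*\geqslant0\ \text{ near }X,\qquad w_*(X)=0.
\end{equation}
If $X,Y\in\Omega$, the strong maximum principle contradicts \eqref{eq:contr}. Otherwise $u(X)=u(Y)=0$ and $Y\in\Z\cup\Gamma^-$. Since $u$ takes negative values arbitrarily close to $Y$, it takes positive values arbitrarily close to $X$. Thus $X\in\Z\cup\Gamma^+$.

If $X=T$, then $u$ is of second order at $X$, while $u\circ\tau_*$ decreases linearly in some direction. If $X\in\Z\cap\Omega$, then $Y\in\Gamma^-\cup\{T\}$, so $u^+\circ\tau_*$ is of at least second order at $X$, while $u$ decreases linearly in some direction. Both options violate \eqref{eq:touch}. Hence $X\in\Gamma^+$. Then $Y\notin\Z$, since the second alternative of $(M_1)$ would give $u(X)>0$.

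We are left with $X\in\Gamma^+$ and $Y\in\Gamma^-$. By \eqref{eq:touch}, $\tau_*(\Omega)\subset\Omega$ near $X$, and so $\kappa(Y)\geqslant\kappa(X)$. On the other hand, the Hopf lemma for $w_*$ in $\tau_*(\Omega)$ gives $|\nabla u(X)|>|\nabla u(Y)|$. This contradicts \eqref{eq:EL}.

\smallskip
\textit{Case 3: $X=Y=T$.} We first check that all points near $T$ with $w_\mu<0$ belong to $W$. By \eqref{eq:signs}, $\tau_\mu T\in\overline{\Omega^-}$. If $\tau_\mu T\in\Omega^-$, then $T\in W$ and we are done. Otherwise, since $\tau_\mu T\neq T$, the analytic continuation $v$ of $-u\circ\tau_\mu$ has $v(T)=0$ and $\nabla v(T)\neq0$. By \eqref{eq:signs}, $\{w_\mu<0\}=\{v>u^+\}$ near $T$. The Lipschitz constant of $u^+$ is arbitrarily small near $T$. So, in a small rectangle around $T$, this set is the region above a Lipschitz graph. It is connected and meets $W$, as required.

By $(M_2)$, near $T$ the set $\Omega\cap\tau_*(\Omega)$ contains a sector with vertex $T$ and opening larger than $\pi/2$. The leading term of $w_*$ in this sector is harmonic of degree at least $2$, so it changes sign there. As $w_*$ is even, there are points $X'$ arbitrarily close to $T$ with $\theta(X')<t_*$ and $w_*(X')<0$. One of $X'$ and $\tau_*X'$ lies in $\Omega^-$. Applying $(M_1)$ to that point and $\tau_\mu X'$, we get $w_\mu(X')<0$. Thus $X'\in W$, contrary to \eqref{eq:min}.
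\end{proof}

\begin{lemma}\label{lem:sep}
Let $(C,\mu)$ be admissible and $X\in\ell_\mu$.
\begin{itemize}
\item[\rm(a)] If $w_\mu(X)>0$ and $w_\mu<0$ at some point of $\ell_\mu$ beyond $X$, then the component containing $X$ lies in $\Omega\cap\tau_\mu(\Omega)$.
\item[\rm(b)] There are no arcs $\gamma_1,\gamma_2,\gamma_3\subset S_\mu$ issuing from $X$, listed in angular order from the outward direction of $\ell_\mu$, on which $w_\mu$ has the signs $-,+,-$ away from $X$. If $X=C$, there are not even two such arcs $\gamma_1,\gamma_2$ with the signs $-,+$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be the positive component containing $X$ in (a), or $\gamma_2\setminus\{X\}$ in (b). By \eqref{eq:signs}, $E\subset\Omega^+$, and $w_\mu\geqslant0$ in $S_\mu\setminus\tau_\mu(\Omega)$. Suppose that $E\not\subset\tau_\mu(\Omega)$. Going from $X$ through $E$ and then radially outwards, we get a simple path to infinity in the interior of $S_\mu$ on which $w_\mu\geqslant0$. It separates $\ell_0$ from the negative point in (a), or from $\gamma_1$ in (b). This contradicts Lemma \ref{lem:rotation}. Thus $E\subset\Omega^+\cap\tau_\mu(\Omega)$, and (a) is proved.

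In (b), the set $E$ does not meet $\ell_\mu$. Indeed, a path in $E$ which starts along $\gamma_2$ and ends on $\ell_\mu$ would separate $\gamma_1$ or $\gamma_3$ from $\ell_0$; for $X=C$ it would separate $\gamma_1$. Hence $w_\mu$ solves $-\Delta w_\mu=w_\mu$ in $E$ and vanishes on $\partial E\setminus\ell_0$. On $E\cap\ell_0$ its outward normal derivative equals $r^{-1}u_\theta(r,2\mu)$, which is nonpositive by $(M_3)$. Therefore the extension $v$ of $w_\mu\chi_E$, even in $y$, belongs to $H^1_0(\Omega^+)$ and satisfies $I[v]\leqslant0$.

Since $\lambda_1(\Omega^+)=1$, $v$ is a multiple of $u^+$. By analyticity, $u\circ\tau_\mu$ is a multiple of $u$ in $\Omega\cap\tau_\mu(\Omega)$, so it equals $u$ or $-u$ there. The first option contradicts $(M_1)$, and the second contradicts \eqref{eq:contr}.
\end{proof}

\begin{cor}\label{cor:tangent}
Let $(C,\mu)$ be admissible, and let $\ell_\mu$ be tangent to $\Z$ at $X\in\Omega$. Then $\mu<\pi/2$, and $u>0$ on $\ell_\mu$ just beyond $X$.
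\end{cor}
\begin{proof}
Let $(\rho,\omega)$ be polar coordinates about $X$, with $\omega$ measured from the outward direction of $\ell_\mu$ into $S_\mu$. The function $w_\mu$ is even in $\omega$ and vanishes at $X$ together with its gradient. So its leading term is $c\rho^n\cos n\omega$ with $c\neq0$ and $n\geqslant2$. Apply Lemma \ref{lem:sep}(b) to the directions $\omega=0,\pi/n,2\pi/n$, or to the first two of them if $X=C$, in which case $\mu=\pi/2$. This excludes $c<0$, and for $\mu=\pi/2$ it also excludes $c>0$.
\end{proof}

\medskip
In the second step we find a centre which is admissible for all angles. Let $F$ be the point where the normal line to $\partial\Omega$ at $T$ meets the axis. It exists because $\nu_y(T)>0$. In this step $(r,\theta)$ are polar coordinates about $F$, and $T=(r_T,\theta_T)$.

\begin{lemma}\label{lem:F}
We have $F\in\Omega$ and $\zeta_{x_F}=-u_\theta>0$ in $D$, and $(F,\mu)$ is admissible for all $\mu\in(0,\pi/2]$. The arc $\Z\cap D$ is a graph $\theta=\vartheta(r)$, where $|O-F|<r<r_T$.
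\end{lemma}
\begin{proof}
Write $(\zeta,\eta):=(\zeta_{x_F},\eta_{x_F})$. By the choice of $F$, $\eta(T)=0$. Since $T$ is the only zero of $g$ on $\Gamma$, the pair $(|\zeta|,|\eta|\operatorname{sign}g)$ is a variation. The value of $Q$ on it is $Q(\zeta,\eta)=0$. By Lemma \ref{lem:second} and the strong maximum principle, $\zeta$ has no zeros in $D$.

As $\zeta=g\eta$ on $\Gamma$, the distance $r$ is monotone on each of the two parts into which $T$ divides $\Gamma$. The monotonicity is strict because there are no circular arcs. Since $\kappa(T)=0$, the point $T$ is a strict local minimum of $r$ on $\Gamma$. So $r$ increases from $T$ in both directions, which gives $\zeta>0$. Moreover $F\in\Omega$, for otherwise the point of $\partial\Omega$ nearest to $F$ would lie on the axis.

A half-circle of radius $r\leqslant r_T$ lies in $\Omega\cup\{T\}$, and $u$ strictly decreases in $\theta$ on it. A half-circle of radius $r>r_T$ meets $\Omega$ in at most two arcs $[0,\theta_+)$ and $(\theta_-,\pi]$. The function $u$ strictly decreases on each of them, so it is positive on the first and negative on the second. This proves $(M_1)$ and the description of $\Z$. Conditions $(M_2)$ and $(M_3)$ are clear.
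\end{proof}

Replacing $(\Omega,u)$ by $(\sigma_{x_F}(\Omega),-u\circ\sigma_{x_F})$ if necessary, we assume from now on that $\theta_T\leqslant\pi/2$.

\begin{lemma}\label{lem:shape}
We have $x_F<x_T$, and $\Z\cap\Omega$ has no vertical tangent at points with $x\geqslant x_F$.
\end{lemma}
\begin{proof}
We begin with the behaviour near $T$ of $w:=w_{\theta_T}$, which is formed with the reflection in the normal line. Take Cartesian coordinates $(\xi,d)$ at $T$, with $d$ along the inward normal and $\xi$ pointing towards $\Gamma^+$. Locally $\Omega=\{d>h(\xi)\}$ and $u=(d-h(\xi))\,k(\xi,d)$ in $\overline\Omega$, with $h,k$ analytic and $h(0)=h'(0)=0$. The leading term of $u$ is harmonic of degree $2$, so $k=\alpha\xi+O(\xi^2+d^2)$ with $\alpha>0$. The last condition in \eqref{eq:EL} reads
$$
h''=(1+h'^2)^{5/2}\,k(\xi,h)^2.
$$
It is also satisfied by $h^*(\xi):=h(-\xi)$ and $k^*(\xi,d):=k(-\xi,d)$. Put $\beta:=h-h^*$ and $e:=k+k^*$. Then $\beta(0)=\beta'(0)=0$, and
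\begin{gather}
\label{eq:beta}
\beta''=\bigl(2\alpha\xi+O(\xi^2)\bigr)\,e(\xi,h(\xi))+O(|\beta|+|\beta'|),\\
\label{eq:w}
w=(d-h)\,e+\beta k^*\qquad\text{for }d\geqslant\max\{h,h^*\}.
\end{gather}
If $e\equiv0$, then $\beta\equiv0$ and $w\equiv0$, contrary to \eqref{eq:contr}. Let $e_n$ be the leading term of $e$, of degree $n\geqslant1$. By \eqref{eq:beta}, $\beta=O(\xi^{n+3})$, so the leading term in \eqref{eq:w} is $d\,e_n$. It is harmonic, even in $\xi$, and zero for $d=0$. Hence
$$
d\,e_n=c\operatorname{Im}(\xi+id)^{n+1},\qquad c\neq0,\quad n\geqslant2\ \text{ even}.
$$
In particular, $e(\xi,h(\xi))=c(n+1)\xi^n+O(\xi^{n+1})$. By \eqref{eq:beta}, $\beta$ has the sign of $c$ for small $\xi>0$.

On the curve $d=\max\{h,h^*\}$, $\xi>0$, we have $w=\beta k^*<0$ if $c>0$, and $w=-\beta k>0$ if $c<0$. So $w$ has the sign of $-c$ there. Turning from this curve to the inward normal, we pass $n/2+1\geqslant2$ sectors in which the leading term has the signs of $c,-c,\dots$. We thus get at least three arcs with alternating signs, the last of which is the inward normal. By Lemma \ref{lem:sep}(b), $w$ cannot be negative on the last one, and if $\theta_T=\pi/2$ it cannot be positive either. Therefore $\theta_T<\pi/2$, that is, $x_F<x_T$. Moreover, $u=w/2>0$ on the inward normal near $T$, which means that
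\begin{equation}\label{eq:nearT}
\vartheta(r)>\theta_T\quad\text{for }r<r_T\text{ close to }r_T.
\end{equation}

By Corollary \ref{cor:tangent}, $O\neq F$, the arc $\Z$ is transversal to $\ell_{\pi/2}$, and $\vartheta$ has no local maximum with value at most $\pi/2$. As $r\downarrow|O-F|$, $\vartheta$ tends to $0$ or $\pi$. Together with \eqref{eq:nearT}, this shows that $\vartheta$ takes the value $\pi/2$. Let $r_0$ be the largest radius at which it does. On $(r_0,r_T)$ the function $\vartheta$ is less than $\pi/2$ and has no local maxima, so it is nonincreasing by \eqref{eq:nearT}. Consequently, $x=x_F+r\cos\vartheta(r)$ has positive derivative on $[r_0,r_T)$.

It remains to show that $\Z$ does not meet $\ell_{\pi/2}$ at a second point. If it did, then going down $\ell_{\pi/2}$ from $\partial\Omega$ we would find three intervals on which $w_{\pi/2}=2u$ has the signs $-,+,-$. By Lemma \ref{lem:sep}(a), used with both signs, the components $G_1,G_2$ containing the last two intervals lie in $\Omega\cap\sigma_{x_F}(\Omega)$. The doubly even extensions of $w_{\pi/2}\chi_{G_i}$ then have $I=0$, which contradicts Lemma \ref{lem:box}.
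\end{proof}

\medskip
In the third step we move the line of polarization to the left, starting from $\{x=x_F\}$. The arc $\Z\cap\Omega$ has finitely many points with vertical tangent, and $O$ is one of them. Let $a_*$ be the largest of their abscissas. By Lemma \ref{lem:shape},
$$
x_O\leqslant a_*<x_F<x_T.
$$
The set $\Z\cap\{x>a_*,\,y\geqslant0\}$ is a single arc ending at $T$. It is a graph over the $x$-axis with $\Omega^+$ below it. Hence
\begin{equation}\label{eq:uy}
u_y<0\quad\text{on }\Z\cap D\cap\{x>a_*\}.
\end{equation}
Consider the inclusion
\begin{equation}\label{eq:incl}
\sigma_s(\Omega^-\cap\{x>s\})\subset\Omega.
\end{equation}
By Lemma \ref{lem:F}, it holds for $s=x_F$. It is preserved under limits in $s$, since an open subset of $\overline\Omega$ lies in $\Omega$. We define
$$
a:=\min\{s\in[a_*,x_F]:~\eqref{eq:incl}\text{ holds}\},\qquad C:=(a,0),\qquad\sigma:=\sigma_a.
$$

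\begin{lemma}\label{lem:moving}
The pair $(C,\pi/2)$ is admissible. If $a>a_*$, then $\sigma T\in\partial\Omega$, and an arc of $\Gamma^+$ adjacent to $T$ lies outside $\sigma(\overline\Omega)$.
\end{lemma}
\begin{proof}
We work in $\{y\geqslant0\}$. Let $Y\in\overline{\Omega^+}\cap\{x<a\}$; note that $Y\in\Omega$, since $a<x_T$. By Lemma \ref{lem:F}, $\sigma_{x_F}Y\in\Omega$. The point $\sigma Y$ lies between $Y$ and $\sigma_{x_F}Y$, so convexity gives
\begin{equation}\label{eq:incl2}
\sigma(\overline{\Omega^+}\cap\{x<a\})\subset\Omega.
\end{equation}
By Lemma \ref{lem:polar}, $z:=u-u\circ\sigma\geqslant0$ in $\{x>a\}$. In particular, $u_x\geqslant0$ on $\overline\Omega\cap\{x=a\}$. The function $z$ is not identically zero in $\Omega\cap\sigma(\Omega)$: we have $z(\sigma O)>0$ if $a>x_O$, and $z_x(O)>0$ if $a=x_O$. Thus $z>0$ in $\Omega\cap\sigma(\Omega)\cap\{x>a\}$. We claim that, for $x_X>a$,
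\begin{equation}\label{eq:strict}
z(X)>0\qquad\text{if }\ \sigma X\in\overline{\Omega^+}\ \text{ or }\ X\in\overline{\Omega^-}\setminus\{T\}.
\end{equation}
The first case follows from \eqref{eq:incl2}. In the second, $\sigma X\in\overline\Omega$ by \eqref{eq:incl}. If $\sigma X\in\Omega$, then either $X\in\Omega$, or $X\in\Gamma^-$ and $u(\sigma X)<0$ by \eqref{eq:incl2}. In both situations $z(X)>0$.

Suppose that $\sigma X\in\partial\Omega$. Then $X\in\partial\Omega^-$, and $\Omega^-$ touches $\partial(\sigma(\Omega))$ from the inside at $X$. If $X\in\Z$, then $\nabla u(X)$ is an outward normal to $\sigma(\Omega)$. So it points upwards, contrary to \eqref{eq:uy}. If $X\in\Gamma^-$, then $\kappa(X)\geqslant\kappa(\sigma X)$, while the Hopf lemma for $z$ gives $|\nabla u(\sigma X)|>|\nabla u(X)|$, contrary to \eqref{eq:EL}. This proves \eqref{eq:strict}.

\smallskip
Next we prove monotonicity on circles about $C$. On $\{x=a\}$ we have $\zeta_a=yu_x\geqslant0$, and $g<0$ on $\Gamma\cap\{x\leqslant a\}$. Hence the pair equal to $(\min\{\zeta_a,0\},\max\{\eta_a,0\})$ for $x<a$, and to zero for $x\geqslant a$, is a variation. The value of $Q$ on it coincides with its $Q$-product with $(\zeta_a,\eta_a)$, which is zero. By Lemma \ref{lem:second} and analyticity, this variation is trivial. So $\zeta_a>0$ in $D\cap\{x<a\}$, and the distance to $C$ strictly increases counterclockwise along $\Gamma\cap\{x<a\}$. Therefore:
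\begin{itemize}
\item[(L)] starting from any point of $\overline D\cap\{x\leqslant a\}$, the function $u$ strictly decreases counterclockwise along the circle about $C$, up to the axis.
\end{itemize}

Let $G:=\Omega^+\cap D\cap\{x>a\}$. We have $\zeta_a=\zeta_{x_F}+(a-x_F)u_y$. By Lemma \ref{lem:F} and \eqref{eq:uy}, $\zeta_a>0$ on $\Z\cap D\cap\{x>a\}$. Also $\zeta_a\geqslant0$ on $\Gamma^+\cap\Gamma$, where $u_y\leqslant0$, and on the straight parts of $\partial G$. By \eqref{eq:half} and the maximum principle, $\zeta_a>0$ in $G$. Thus, starting from a point of $G$, the function $u$ increases clockwise up to the axis.

Since $z\geqslant0$, every point of $\overline{\Omega^+}\cap\{x\geqslant a\}$ lies in $\overline G$. By passing to the limit, the clockwise arc from such a point stays in $\overline G$, and $u$ does not decrease along it. No subarc lies in $\partial\Omega$, and none lies in $\Z$, where $\zeta_a>0$. Therefore:
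\begin{itemize}
\item[(R)] starting from any point of $\overline{\Omega^+}\cap\{x\geqslant a\}$, the function $u$ strictly increases clockwise along the circle about $C$, up to the axis.
\end{itemize}

The first alternative of $(M_1)$ follows from (L) if $x_X\leqslant a$. If $x_X>a$, we first pass from $X$ to $\sigma X$ by \eqref{eq:strict}, or by $z(T)\geqslant0$ if $X=T$, and then use (L). The second alternative follows in the same way from \eqref{eq:strict} and (R).

Condition $(M_2)$ is clear if $C=F$. Otherwise, in the triangle $CFT$ we have $|C-F|\leqslant|O-F|<|T-F|$. So the angle at $T$ is smaller than the angle at $C$, while their sum is $\theta_T<\pi/2$. Hence $(C,\pi/2)$ is admissible.

\smallskip
Let now $a>a_*$, and let $A\in\Gamma^-$ be the point of $\Gamma$ with abscissa $a$. Since $u_x(A)\geqslant0$, we have $\nu_x(A)\geqslant0$. Suppose that $\nu_x(A)=0$. Then $\nabla z(A)=0$, and the leading term of $z$ at $A$ is harmonic, odd in $x-a$, and nonnegative in the quadrant to the right of and below $A$. So it is quadratic, and $u_{xy}(A)<0$. As $u_y(A)>0$, the curvature $\kappa=|\nabla u|^2$ has negative derivative at $A$ with respect to $x$. Then the reflection of the boundary arc to the right of $A$ lies above the arc to the left of $A$, contrary to \eqref{eq:incl}. Hence $\nu_x(A)>0$.

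If $\sigma T\in\Omega$, then $\sigma$ maps $\overline{\Omega^-}\cap\{x>a\}$ into $\Omega$, by \eqref{eq:strict}. Together with $\nu_x(A)>0$ and compactness, this gives \eqref{eq:incl} for all $s$ close to $a$, contrary to the definition of $a$. Thus $\sigma T\in\partial\Omega$.

The curves $\partial\Omega$ and $\partial(\sigma(\Omega))$ are not tangent at $T$. Otherwise, as $\kappa(T)=0<\kappa(\sigma T)$, the arc $\Gamma^-$ would lie outside $\sigma(\overline\Omega)$ near $T$, contrary to \eqref{eq:incl}. So they cross at $T$, with $\Gamma^-$ inside $\sigma(\Omega)$ and $\Gamma^+$ outside.
\end{proof}

\begin{lemma}\label{lem:end}
Neither $a=a_*$ nor $a>a_*$ is possible.
\end{lemma}
\begin{proof}
We use the notation of the first step for the admissible pair $(C,\pi/2)$, and write $w:=u+u\circ\sigma$. If $a=a_*$, then $\ell_{\pi/2}$ is tangent to $\Z$ at a point of $\Omega$, which contradicts Corollary \ref{cor:tangent}.

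Let $a>a_*$. Then $w(C)>0$, and $w<0$ on $\ell_{\pi/2}$ just below $\partial\Omega$. Let $E$ and $W$ be the corresponding positive and negative components. By Lemma \ref{lem:sep}(a), $E\subset\Omega\cap\sigma(\Omega)$. So the doubly even extension $v_1$ of $w\chi_E$ is supported in $R_a$, and $I[v_1]=0$.

By Lemma \ref{lem:moving}, we can fix $B\in\Gamma^+$ near $T$ so that the arc $(T,B]$ of $\Gamma^+$ lies outside $\sigma(\overline\Omega)$. The points of $\Omega$ near $B$ belong to a positive component $E'\not\subset\sigma(\Omega)$. By Lemma \ref{lem:sep}(a), $E'$ does not meet $\ell_{\pi/2}$. By Lemma \ref{lem:rotation} with the signs exchanged, it meets $\ell_0$.

Join $\ell_0$ to $B$ by a simple path through $E'\subset\Omega$, and continue vertically upwards from $B$. On the resulting curve $w\geqslant0$. The curve divides the quadrant $S_{\pi/2}$ into two parts. One of them contains $\ell_{\pi/2}$, and hence $W$. The other contains the part of $\Gamma^+$ beyond $B$, and all points of the quadrant whose abscissa exceeds $\max_{\overline\Omega}x$. Since also $W\subset\sigma(\Omega)$ by \eqref{eq:signs}, we conclude that
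$$
W\subset R_a\qquad\text{and}\qquad W\cap\overline{\Gamma^+}=\emptyset.
$$

Outside $\overline{\Gamma^+}$ the function $-u$ is a weak subsolution of $-\Delta v=v$. Hence $-w$ is a positive weak subsolution in the open set formed by $W$ and its reflections, and it vanishes on the boundary of this set. Testing with $(-w-\varepsilon)^+$ and letting $\varepsilon\to0$, we see that the doubly even extension $v_2$ of $-w\chi_W$ satisfies $I[v_2]\leqslant0$. The functions $v_1,v_2$ contradict Lemma \ref{lem:box}.
\end{proof}

Lemma \ref{lem:end} shows that \eqref{eq:contr} is false. So $\Z$ is a segment perpendicular to the axis $\{y=0\}$, and Lemma \ref{lem:fold} gives the symmetry statements of Theorem \ref{thm:1}.

\medskip
It remains to prove uniqueness. We use the Brunn--Minkowski inequality of Brascamp and Lieb \cite{BL}: for bounded convex open sets $K_0,K_1$,
$$
\lambda_1\bigl(\tfrac12(K_0+K_1)\bigr)^{-1/2}\geqslant\tfrac12\lambda_1(K_0)^{-1/2}+\tfrac12\lambda_1(K_1)^{-1/2}.
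$$
By Colesanti \cite{Col}, equality holds only if $K_0$ and $K_1$ are homothetic.

Let $\Omega_0,\Omega_1$ solve \eqref{P} with $\lambda_2=1$, and place them so that their nodal sets lie on $\{x=0\}$. The halves $K_i:=\Omega_i\cap\{x>0\}$ are convex, and $\lambda_1(K_i)=1$. The set $\Omega':=\frac12(\Omega_0+\Omega_1)$ has the same perimeter as $\Omega_0$ and $\Omega_1$. It contains $K:=\frac12(K_0+K_1)$ and the reflection of $K$, which are disjoint. Hence
$$
1\leqslant\lambda_2(\Omega')\leqslant\lambda_1(K)\leqslant1.
$$
Thus $K_0$ and $K_1$ are homothetic. Having equal eigenvalues, they are translates of each other, and so are $\Omega_0$ and $\Omega_1$. Theorem \ref{thm:1} is proved.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:1} reduces \eqref{P} to a problem for the first eigenvalue. The optimal domain is the double of the convex subset of a half-plane which minimizes $\lambda_1$ for a given length of the part of its boundary inside the half-plane. In particular, the doubly symmetric shapes can be taken as the admissible class in computations without loss of generality.

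Our argument is two-dimensional in several places: the single end $T$ of $\Z$ in the upper half-plane determines the centre $F$, Lemma \ref{lem:sep} uses separation by curves, and \eqref{eq:incl2} uses the convexity of the minimizer. We therefore make no claim about the analogue of \eqref{P} in higher dimensions. The area-constrained problem among convex sets studied in \cite{HO} is not covered either. There the set $\Omega_H$ of Lemma \ref{lem:fold} need not be a competitor, and there is no pointwise optimality condition on the flat parts of the boundary.

\end{document}
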